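# An elementary proof of posterior contraction for reversible multi-dimensional diffusions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the general posterior contraction theorem of Giordano and Ray for continuously observed reversible diffusions with periodic drift. We use likelihood ratio tests, whose errors are controlled by the Markov property and a two-sided bound on the transition density at time one. No Poisson equation, chaining argument or preliminary estimator is needed, and several hypotheses can be dropped. The rates for Gaussian and $p$-exponential priors follow, in $L^2$ and for every smoothness $s>d/2$.

*MSC2020.* Primary 62G20; secondary 62F15, 60J60.

*Keywords.* Bayesian nonparametrics, multi-dimensional diffusions, reversibility, robust tests.

## 1. Introduction

Suppose that the path $X^T=(X_t:0\le t\le T)$ of the diffusion
$$
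dX_t=\nabla B(X_t)\,dt+dW_t,\qquad X_0=x_0\in\mathbb R^d, \tag{1}
$$
is observed, where $W$ is a $d$-dimensional Brownian motion and $B$ is an unknown periodic potential. We place a prior on $B$ and ask how quickly the posterior law of $\nabla B$ concentrates around the truth as $T\to\infty$.

The testing method of Ghosal, Ghosh and van der Vaart [6] was adapted to diffusions by van der Meulen et al. [15]. It gives rates in a semimetric that depends on the observed path. Local times convert these into $L^2$ rates when $d=1$. In higher dimensions, Nickl and Ray [17] made the conversion for truncated Gaussian series priors on the drift, by means of random matrix inequalities.

Giordano and Ray [10, Theorem 2.6] proved a contraction theorem for general priors on $B$, in every dimension. Following Giné and Nickl [8], they build plug-in tests from a wavelet estimator of the invariant density. Their analysis of this estimator combines elliptic regularity for the Poisson equation, product estimates in Sobolev spaces, and generic chaining for processes with mixed tails. Related work uses plug-in tests for discrete observations [13] and Malliavin calculus for stochastic partial differential equations [2]. We know of no other proof of the theorem in [10].

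In this paper we prove that theorem, in a stronger form, by an elementary argument. A test does not need occupation times to concentrate around their means. It suffices to bound their exponential moments up to constant factors in the exponent. Such bounds hold because, given the past, the position one time unit later has a density bounded above and below. The constant factors are harmless provided the test statistic is aligned *pointwise* with the difference of the two drifts. To keep the number of tests small, we use the identity
$$
\mu_B\,(\nabla B-\nabla B_0)=\tfrac12\nabla\mu_B-\mu_B\nabla B_0 , \tag{2}
$$
where $\mu_B$ is the invariant density and $B_0$ the true potential. The right side is linear in $\mu_B$. Hence an approximation condition on $\mu_B$ limits the number of directions that must be tested, and no stability estimate for $B\mapsto\mu_B$ is required. Section 4 contains the whole proof.

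The method is closest to the robust tests of Birgé [5] for Markov chains with transition densities bounded on both sides, which were applied to posteriors in [7]. Tests for $L^q$-loss built from the dual element of a difference appear in Baraud [4]. The use of Jensen's inequality to pass from a time integral to a discrete skeleton is a version of Hoeffding's averaging device [12, Section 5]. Negative moments of likelihood ratios have been used to bound the posterior denominator, for instance by Xing [19]. No result from these papers or from [10] is assumed.

## 2. Main results

### 2.1. Basic notation and definitions

Function spaces are over the torus $\mathbb T^d=\mathbb R^d/\mathbb Z^d$, which has volume one. The Euclidean norm is $|\cdot|$, and for a vector field $u$ we write $\|u\|_q$ for the $L^q$-norm of $|u|$. We set $\|g\|_{W^{1,q}}=\|g\|_q+\|\nabla g\|_q$ and $a_\pm=\max(\pm a,0)$. The symbols $\lesssim$ and $\simeq$ hide constants that do not depend on $T$.

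Let $(\Phi_{lk})$ be a sufficiently regular periodised Daubechies wavelet basis, consisting of the constant function and $O(2^{ld})$ functions at each level $l\ge0$. Let $V_J$ be the span of the levels $l\le J$, so that $\dim V_J\lesssim2^{Jd}$, and let $P_J$ be the projection onto $V_J$. With $f_{lk}=\langle f,\Phi_{lk}\rangle$, we have [9, Section 4.3]
$$
\|f\|_{H^t}^2\simeq\sum_{l,k}2^{2lt}f_{lk}^2,\qquad
\|\nabla f\|_\infty\lesssim\sum_{l\ge0}2^{l(1+d/2)}\max_k|f_{lk}|. \tag{3}
$$
For a smoothness $s>d/2$ we put
$$
\tau_T=T^{-s/(2s+d)},\qquad n_T=T\tau_T^2,\qquad 2^J\simeq T^{1/(2s+d)} .
$$
Thus $\tau_T\simeq2^{-Js}$ and $n_T\simeq2^{Jd}$.

### 2.2. Diffusions with periodic drift and Bayesian inference

As in [10], potentials belong to $C^2(\mathbb T^d)$. We write $P_B$ for the law of $X^T$ in (1) and $E_B$ for the corresponding expectation. The invariant density of $X$ modulo $\mathbb Z^d$ is $\mu_B=e^{2B}/\int e^{2B}$. By Girsanov's theorem and Itô's formula, the log-likelihood relative to Brownian motion is
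$$
\begin{aligned}
\ell_T(B)&=\int_0^T\nabla B(X_t)\cdot dX_t-\frac12\int_0^T|\nabla B(X_t)|^2dt\\
&=B(X_T)-B(X_0)-\frac12\int_0^T(\Delta B+|\nabla B|^2)(X_t)\,dt .
\end{aligned} \tag{4}
$$
A Borel prior $\Pi=\Pi_T$ on $C^2(\mathbb T^d)$ gives the posterior $d\Pi(B|X^T)\propto e^{\ell_T(B)}d\Pi(B)$. The data are generated from a fixed potential $B_0$, and we write
$$
h_B=\nabla B-\nabla B_0 .
$$

### 2.3. Gaussian process priors

We first state two consequences of the general theorem. The following contains Theorem 2.1 of [10], where $s>(d-1)\vee(1/2)$ is required. The rescaling of the prior comes from [16].

**Theorem 2.1.** *Let $s>d/2$. Let $G=G_T$ be a centred Gaussian Borel random element of $C^2(\mathbb T^d)$ whose reproducing kernel Hilbert space $\mathbb H$ satisfies $\|g\|_{H^{s+1}}\lesssim\|g\|_{\mathbb H}$, and let $\Pi$ be the law of $G/\sqrt{n_T}$. Suppose there are $B_{0,T}\in\mathbb H$ with $\|B_{0,T}\|_{\mathbb H}=O(1)$ and $\|B_0-B_{0,T}\|_{C^1}=O(\tau_T)$. Then, for $M$ large enough,*
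$$
E_{B_0}\Pi\big(B:\|\nabla B-\nabla B_0\|_2\ge M\tau_T\,\big|\,X^T\big)\to0. \tag{5}
$$

### 2.4. $p$-exponential priors

Let $p\in[1,2]$, and let $\zeta_{lk}$ be independent variables with density proportional to $e^{-|x|^p/p}$, as in [1].

**Theorem 2.2.** *Let $s>d/2$ and $B_0\in H^{s+1}$, and let $\Pi$ be the law of*
$$
n_T^{-1/p}\sum_{l=0}^J\sum_k2^{-l(s+1+d/2-d/p)}\zeta_{lk}\Phi_{lk}.
$$
*Then (5) holds for $M$ large enough.*

This contains Theorem 2.4 of [10], which concerns the weaker $L^p$-loss and assumes $s>d/p+(d/2)\vee2$.

### 2.5. A general contraction theorem

Our main result is the following.

**Theorem 2.3.** *Let $q\in[1,2]$, $K\ge1$ and $A>0$. Suppose that $\|\nabla B_0\|_\infty\le K$, $T\varepsilon_T^2\to\infty$ and $0<\varepsilon_T\le K\xi_T$. Let $\mathcal V_T\subset W^{1,q}$ be linear spaces with $\dim\mathcal V_T\le KT\xi_T^2$. Let $\Theta_T\subset\{B:\|\nabla B\|_\infty\le K\}$ be Borel sets satisfying one of the two conditions*

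- *(a) $\inf_{g\in\mathcal V_T}\|\mu_B-g\|_{W^{1,q}}\le K\xi_T$ for all $B\in\Theta_T$;*
- *(b) $\inf_{g\in\mathcal V_T}\|B-g\|_{W^{1,q}}\le K\xi_T$ for all $B\in\Theta_T$.*

*Assume also that*

- *(i) $\Pi(\Theta_T^c)\le e^{-(A+4)T\varepsilon_T^2}$;*
- *(ii) there are deterministic Borel sets $\mathcal{SB}_T$ with $\Pi(\mathcal{SB}_T)\ge e^{-AT\varepsilon_T^2}$ and*
$$
P_{B_0}\Big(\sup_{B\in\mathcal{SB}_T}\int_0^T|h_B(X_t)|^2dt\le T\varepsilon_T^2\Big)\to1. \tag{6}
$$

*Then there is $M=M(d,K,A)$ such that, as $T\to\infty$,*
$$
E_{B_0}\Pi\big(B:\|\nabla B-\nabla B_0\|_q\ge M\xi_T\,\big|\,X^T\big)\to0 .
$$

**Remark 2.1** (Theorem 2.6 of [10] is a special case). That theorem has the same conclusion. It assumes (i), (ii), $T\varepsilon_T^2\to\infty$ and $T^{-1/2}2^{Jd/2}+\varepsilon_T=O(\xi_T)$ for some sequence $J=J_T$. Each $B$ in its set $\Theta_T$ has $\nabla B=\frac12\nabla\log\mu$ for a probability density $\mu$ with
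$$
\mu\ge\delta,\qquad\|\mu\|_{C^{(d/2+\kappa)\vee2}}\le m,\qquad\|\mu-P_J\mu\|_{W^{1,q}}\le C_\Lambda\xi_T ,
$$
where $\delta,\kappa,m,C_\Lambda$ are positive constants. Then $\mu=\mu_B$ and $\|\nabla B\|_\infty\lesssim m/\delta$. Also $\dim V_J\lesssim T\xi_T^2$. So Theorem 2.3(a) applies with $\mathcal V_T=V_J$ and $K$ large.

We do not need the bounds on derivatives of $\mu$ beyond the first. Nor do we need the remaining hypotheses in [10], namely an approximation condition on $\mu_{B_0}$ and the restrictions
$$
2^{J[d/2+\kappa+(d/2+\kappa-1)_+]}\varepsilon_T=O(1),\qquad T^{-1/2}2^{J[d+\kappa+(d/2+\kappa-1)_+]}=O(1).
$$

## 3. Generalizations and extensions

The two observations in this section are not used later.

*Rough ground truths.* The proofs of Theorems 2.1 and 2.3 use no regularity of $\nabla B_0$ beyond boundedness. Both theorems therefore hold for $B_0\in C^1$, with $P_{B_0}$ defined by Girsanov's formula.

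*Non-reversible drifts.* Under condition (b), the gradient structure matters only in Lemma 4.2 below. The conclusion of that lemma holds for every bounded periodic drift, as one sees by summing Aronson's two-sided Gaussian bounds [3] over $\mathbb Z^d$. The proof thus also covers priors on periodic $C^1$ drifts $b$. In that case $\mathcal V_T$ is a space of vector fields and (b) reads $\inf_{g\in\mathcal V_T}\|b-g\|_q\le K\xi_T$.

## 4. Proof of Theorem 2.3

In this section $T\ge1$, and implicit constants depend only on $d$ and $K$. For a bounded measurable vector field $\phi$ on $\mathbb T^d$, define
$$
L(\phi)=\exp\Big\{\int_0^T\phi(X_t)\cdot\big(dX_t-\nabla B_0(X_t)\,dt\big)-\frac12\int_0^T|\phi(X_t)|^2dt\Big\}.
$$
This is the likelihood ratio of the drift $\nabla B_0+\phi$ against $\nabla B_0$. In particular, $E_{B_0}L(\phi)=1$ and $L(h_B)=dP_B/dP_{B_0}$.

The tests are supplied by the next lemma, which is proved in Section 4.2.

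**Lemma 4.1.** *Let $B_0$, $\mathcal V_T$ and $\Theta_T$ be as in Theorem 2.3. There are $c,C,M_0>0$, depending only on $d$ and $K$, such that for each $M\ge M_0$ there is a test $\psi_T$ with*
$$
E_{B_0}\psi_T\le e^{C(1+\dim\mathcal V_T)-cM^2T\xi_T^2},\qquad
\sup_{B\in\mathcal A}E_B(1-\psi_T)\le Ce^{-cM^2T\xi_T^2},
$$
*where $\mathcal A=\{B\in\Theta_T:\|h_B\|_q\ge M\xi_T\}$.*

*Proof of Theorem 2.3.* The posterior has density $L(h_B)/D_T$ with respect to $\Pi$, where $D_T=\int L(h_B)\,d\Pi(B)$. Let $\bar\Pi$ be the prior conditioned on $\mathcal{SB}_T$. By (ii) and Jensen's inequality,
$$
D_T^{-1}\le e^{AT\varepsilon_T^2}\int L(h_B)^{-1}d\bar\Pi(B). \tag{7}
$$
Let $\Omega_T$ be the event in (6). On $\Omega_T$, every $B\in\mathcal{SB}_T$ satisfies
$$
L(h_B)^{-1}=L(-h_B)\exp\Big\{\int_0^T|h_B(X_t)|^2dt\Big\}\le e^{T\varepsilon_T^2}L(-h_B).
$$
Since $E_{B_0}L(-h_B)=1$, we get $E_{B_0}[1_{\Omega_T}D_T^{-1}]\le e^{(A+1)T\varepsilon_T^2}$. Markov's inequality then gives
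$$
P_{B_0}\big(D_T<e^{-(A+2)T\varepsilon_T^2}\big)\to0. \tag{8}
$$
By (8) and Fubini's theorem,
$$
E_{B_0}\Pi(\|h_B\|_q\ge M\xi_T|X^T)\le o(1)+E_{B_0}\psi_T+e^{(A+2)T\varepsilon_T^2}\Big[\Pi(\Theta_T^c)+\sup_{B\in\mathcal A}E_B(1-\psi_T)\Big].
$$
By (i) and Lemma 4.1, the right side tends to zero if $M\ge M_0$ and $cM^2>CK+(A+2)K^2$. ∎

### 4.1. A negative moment bound for likelihood ratios

Let $p_t^B(x,y)$ denote the transition density of $X$ modulo $\mathbb Z^d$.

**Lemma 4.2.** *If $\|\nabla B\|_\infty\le K$, then $a\le p_1^B\le a^{-1}$ for some $a=a(d,K)>0$.*

*Proof.* Let $\gamma_t(x,y)$ be the transition density of Brownian motion on $\mathbb T^d$. For fixed $t$ it is symmetric, continuous and strictly positive. If $E^t_{x,y}$ is the expectation for the corresponding bridge from $x$ to $y$, then
$$
p_t^B(x,y)=\gamma_t(x,y)\,E^t_{x,y}e^{\ell_t(B)} . \tag{9}
$$
Under the hypotheses of [10], $\Delta B$ is also uniformly bounded on $\Theta_T$. Then $|\ell_1(B)|$ is uniformly bounded by (4), and (9) already gives the two-sided bound. The rest of the proof serves only to remove this extra assumption.

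Reversing the bridge in (9) and using (4) gives $e^{2B(x)}p^B_t(x,y)=e^{2B(y)}p^B_t(y,x)$. The oscillation of $B$ is at most $K\sqrt d$. So, with $\pi_x=p^B_{1/2}(x,\cdot)$, the Chapman–Kolmogorov equation gives $p_1^B(x,y)\simeq\int\pi_x\pi_y$.

For $\beta\in\{2,-1\}$, under Brownian motion, $e^{\beta\ell_t(B)}$ is a mean-one exponential martingale times $\exp\{\int_0^t|\nabla B(X_u)|^2du\}$. By (9) and Jensen's inequality,
$$
\int\pi_x^\beta\lesssim\int\gamma_{1/2}(x,z)\,E^{1/2}_{x,z}e^{\beta\ell_{1/2}(B)}\,dz\le e^{K^2/2}.
$$
The case $\beta=2$ and the Cauchy–Schwarz inequality give $\int\pi_x\pi_y\lesssim1$. The case $\beta=-1$ gives the lower bound, since $1\le\int\pi_x\pi_y\cdot\int\pi_x^{-1}\cdot\int\pi_y^{-1}$ by Hölder's inequality. ∎

**Proposition 4.3.** *There is $\Gamma=\Gamma(d,K)\ge1$ such that, whenever $\|\nabla B\|_\infty\le K$ and $\|\phi\|_\infty\le2K$,*
$$
E_BL(\phi)^{-1}\le\Gamma\exp\Big\{T\Big[\Gamma\|\phi\|_2^2+\Gamma\|(\phi\cdot h_B)_-\|_1-\Gamma^{-1}\|(\phi\cdot h_B)_+\|_1\Big]\Big\}.
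$$

*Proof.* Put $Z=\int_0^T\phi(X_t)\cdot dW_t$ and $Q=\int_0^T|\phi(X_t)|^2dt$. Under $P_B$,
$$
L(\phi)^{-1}=e^{-Z-Q}\exp\Big\{\frac12\int_0^TF(X_t)\,dt\Big\},\qquad F=3|\phi|^2-2\phi\cdot h_B .
$$
Since $E_Be^{-2Z-2Q}=1$, the Cauchy–Schwarz inequality gives
$$
\big(E_BL(\phi)^{-1}\big)^2\le E_B\exp\int_0^TF(X_t)\,dt. \tag{10}
$$

Write $F=f-g$, where $f=3|\phi|^2+2(\phi\cdot h_B)_-$ and $g=2(\phi\cdot h_B)_+$. Both functions take values in $[0,H]$ with $H=20K^2$. Hence
$$
e^F\le e^{-g}+(e^f-1)\le1-e^{-H}g+e^Hf .
$$
By Lemma 4.2, for every $x$,
$$
\int e^{F(y)}p_1^B(x,y)\,dy\le1+\theta\le e^\theta,\qquad\theta=a^{-1}e^H\|f\|_1-ae^{-H}\|g\|_1 .
$$
Let $n=\lfloor T\rfloor-1$. Jensen's inequality, followed by $n$ applications of the Markov property, gives
$$
E_B\exp\int_1^{n+1}F(X_t)\,dt\le\int_0^1E_B\exp\Big\{\sum_{j=1}^nF(X_{j+u})\Big\}\,du\le e^{n\theta}.
$$
The remainder of $[0,T]$ has length at most two, and $|F|,|\theta|\lesssim1$. So the right side of (10) is at most a constant times $e^{T\theta}$, which proves the claim. ∎

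**Remark 4.1** (An $L^2$ small ball condition). In Theorem 2.3, condition (6) may be replaced by the requirement that $\|\nabla B\|_\infty\le K$ and $\Gamma\|h_B\|_2^2\le\varepsilon_T^2$ on $\mathcal{SB}_T$. Indeed, Proposition 4.3 at the potential $B_0$ then gives $E_{B_0}L(h_B)^{-1}\le\Gamma e^{T\varepsilon_T^2}$, and (8) again follows from (7).

### 4.2. Construction of tests and proof of Lemma 4.1

Proposition 4.3 remains true if $\Gamma$ is increased, so assume $\Gamma\ge K^2\vee e^{2K\sqrt d}$. Set
$$
\eta=\frac1{4\Gamma^4},\qquad M_0=\frac{3\Gamma^2}{\eta},\qquad r=M\xi_T .
$$
We may assume that $\mathcal A$ is not empty.

*Step 1: a net of directions.* In case (a), let $w_B=\mu_B$ and $U=\{\frac12\nabla g-g\nabla B_0:g\in\mathcal V_T\}$. In case (b), let $w_B=1$ and $U=\{\nabla g-t\nabla B_0:g\in\mathcal V_T,\ t\in\mathbb R\}$. In both cases $U$ is a linear space of dimension at most $1+\dim\mathcal V_T$. Using (2) in case (a), we have for all $B\in\Theta_T$
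$$
\Gamma^{-1}\le w_B\le\Gamma,\qquad\inf_{u\in U}\|w_Bh_B-u\|_q\le\Gamma\xi_T .
$$
For $B\in\mathcal A$, put $\rho_B=\|w_Bh_B\|_q\ge r/\Gamma$ and $e_B=w_Bh_B/\rho_B$. Then
$$
\|e_B\|_q=1,\qquad\|e_B\|_\infty\le\frac{2K\Gamma^2}{r},\qquad\inf_{u\in U}\|e_B-u\|_q\le\frac{\Gamma^2}{M}\le\frac\eta3. \tag{11}
$$

Take any $N$ of the fields $e_B$ whose mutual $L^q$-distances exceed $\eta$. Their nearest points in $U$ are more than $\eta/3$ apart. The balls in $U$ of radius $\eta/6$ around these points are therefore disjoint, and they lie in the ball of radius $2$ around the origin. Comparing volumes gives
$$
N\le(12/\eta)^{1+\dim\mathcal V_T}.
$$
Fix a maximal such family $e_1,\dots,e_N$. Every $e_B$ with $B\in\mathcal A$ is then within $\eta$ of some $e_i$.

*Step 2: the test.* Let $e_i^*=|e_i|^{q-2}e_i$, with the value zero where $e_i=0$. If $q'\ge2$ is the exponent conjugate to $q$, then
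$$
e_i^*\cdot e_i=|e_i|^q,\qquad\|e_i^*\|_2\le\|e_i^*\|_{q'}=1,\qquad\|e_i^*\|_\infty\le\|e_i\|_\infty .
$$
The last bound holds because $\|e_i\|_\infty\ge1$ and $0\le q-1\le1$. By (11), the fields $\phi_i=\eta re_i^*$ satisfy $\|\phi_i\|_\infty\le2K$ and $\|\phi_i\|_2\le\eta r$. Define
$$
\psi_T=1\Big\{\max_{i\le N}L(\phi_i)>e^{\eta^2Tr^2/2}\Big\}.
$$
Since $E_{B_0}L(\phi_i)=1$, Markov's inequality gives $E_{B_0}\psi_T\le Ne^{-\eta^2Tr^2/2}$. This is the first assertion of the lemma, with $c=\eta^2/2$.

*Step 3: the type-II error.* Fix $B\in\mathcal A$ and choose $i$ with $\|e_B-e_i\|_q\le\eta$. By Hölder's inequality, $e_i^*\cdot e_B$ is within $\eta$ in $L^1$ of the probability density $|e_i|^q$. Hence
$$
\|(e_i^*\cdot e_B)_-\|_1\le\eta,\qquad\|(e_i^*\cdot e_B)_+\|_1\ge1-\eta .
$$
Now $\phi_i\cdot h_B=\eta r\rho_Bw_B^{-1}\,e_i^*\cdot e_B$. So for $\phi=\phi_i$, the square bracket in Proposition 4.3 is at most
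$$
\Gamma\eta^2r^2+\eta r\rho_B\big[\Gamma^2\eta-\Gamma^{-2}(1-\eta)\big]
\le\Gamma\eta^2r^2-\frac{\eta r\rho_B}{2\Gamma^2}
\le\Gamma\eta^2r^2-\frac{\eta r^2}{2\Gamma^3}=-\Gamma\eta^2r^2 .
$$
Markov's inequality now gives
$$
E_B(1-\psi_T)\le e^{\eta^2Tr^2/2}\,E_BL(\phi_i)^{-1}\le\Gamma e^{-\eta^2Tr^2/2}.
$$
This proves Lemma 4.1, and completes the proof of Theorem 2.3. ∎

## 5. Proofs for Gaussian and $p$-exponential priors

Both proofs apply Theorem 2.3(b) with $q=2$ and $\mathcal V_T=V_J$, so the invariant measure plays no role. We write $n=n_T$ and $\tau=\tau_T$.

### 5.1. Proof of Theorem 2.1

We use three standard facts about a centred Gaussian element $G$ of a separable Banach space with reproducing kernel Hilbert space $\mathbb H$.

- *Šidák's inequality* [18]. For countably many continuous linear functionals $z_j$ of $G$, we have $P(|z_j|\le t_j\text{ for all }j)\ge\prod_jP(|z_j|\le t_j)$.
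- *The Cameron–Martin inequality* [9, Corollary 2.6.18]. For symmetric Borel sets $S$ and $g\in\mathbb H$, we have $P(G-g\in S)\ge e^{-\|g\|_{\mathbb H}^2/2}P(G\in S)$.
- *Gaussian concentration* [9, Theorem 2.5.8]. For a continuous seminorm $N$ with $\sigma_N=\sup_{\|g\|_{\mathbb H}\le1}N(g)$, we have $P(N(G)>EN(G)+x\sigma_N)\le e^{-x^2/2}$ for $x>0$.

Let $\alpha=s-d/2>0$ and $z_{lk}=2^{l(s+1)}G_{lk}$. The standard deviation of a linear functional of $G$ is its norm on $\mathbb H$, so the $z_{lk}$ have uniformly bounded variances. By (3),
$$
\|\nabla G\|_\infty\lesssim\sum_{l\ge0}2^{-l\alpha}\max_k|z_{lk}|. \tag{12}
$$

*Condition (ii).* Let $t_l=2^{\alpha(l-J)-\alpha|l-J|/2}$, and consider the event that $|z_{lk}|\le t_l$ for all $l\ge0$ and all $k$. On this event, (12) gives $\|\nabla G\|_\infty\lesssim2^{-J\alpha}\simeq\sqrt n\,\tau$. By Šidák's inequality, minus the logarithm of its probability is at most a constant times
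$$
\sum_{l\le J}2^{ld}(1+J-l)+\sum_{l>J}2^{ld}\exp\{-c2^{\alpha(l-J)}\}\lesssim2^{Jd}\simeq n,
$$
for some $c>0$. The Cameron–Martin inequality with $g=\sqrt nB_{0,T}$ then gives $\Pi(\|h_B\|_\infty\le C\tau)\ge e^{-Cn}$ for some $C\ge1$. Thus (ii) holds with $A=1$, $\varepsilon_T=\xi_T=C\tau$ and $\mathcal{SB}_T=\{\|h_B\|_\infty\le\varepsilon_T\}$.

*Condition (i).* Let $N_1(g)=\|\nabla g\|_\infty$ and $N_2(g)=\|g-P_Jg\|_{H^1}$. From (3), (12) and the bound $E\max_k|z_{lk}|\lesssim\sqrt{l+1}$, we obtain
$$
EN_1(G)+\sigma_{N_1}\lesssim1,\qquad EN_2(G)^2\lesssim\sum_{l>J}2^{l(d-2s)}\lesssim n\tau^2,\qquad\sigma_{N_2}\lesssim\tau .
$$
Apply Gaussian concentration with $x^2=12T\varepsilon_T^2\simeq n$. For $K$ large, the set
$$
\Theta_T=\{B:\|\nabla B\|_\infty\le K,\ \|B-P_JB\|_{W^{1,2}}\le K\xi_T\}
$$
then satisfies $\Pi(\Theta_T^c)\le2e^{-6T\varepsilon_T^2}$. This gives (i) for large $T$, and Theorem 2.3 applies. ∎

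### 5.2. Proof of Theorem 2.2

The proof in [10] uses the embedding of $H^{s+1}$ into the Besov space $B^{s+1}_{pp}$. This embedding fails for $p<2$, as is seen from the coefficients $2^{-l(s+1+d/2)}a_l$ with $(a_l)\in\ell^2\setminus\ell^p$. We avoid it by first conditioning the prior on a small ball.

The conditioning is removed with the inequality of Lovász and Simonovits [14]; see also [11]. It states that if $\nu$ is a log-concave probability measure on a Euclidean space and $S$ is a symmetric convex set, then $1-\nu(3S)\le(1-\nu(S))^2$.

Let $V$ be the span of the levels $0\le l\le J$, and let $B_*$ be the projection of $B_0$ onto $V$. For $R\ge1$, put
$$
\mathcal C_R=\{B\in V:\|\nabla B-\nabla B_*\|_2\le R\tau\}.
$$
Constants below do not depend on $R$. By (3), $\|\nabla B_*-\nabla B_0\|_2\le C_0\tau$ for some $C_0$, and
$$
\sup_{B\in\mathcal C_R}\|h_B\|_\infty\lesssim R\,2^{-J(s-d/2)}\to0 .
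$$
So $\|\nabla B\|_\infty\le\|\nabla B_0\|_\infty+1$ on $\mathcal C_R$ once $T$ is large.

The prior has a density on $V$ proportional to $e^{-\Psi}$, where
$$
\Psi(B)=\frac np\sum_{l=0}^JN_l(B)^p,\qquad N_l(B)=2^{l(s+1+d/2-d/p)}\Big(\sum_k|B_{lk}|^p\Big)^{1/p}.
$$
Hölder's inequality gives $N_l(B)\lesssim2^{l(s+1)}(\sum_kB_{lk}^2)^{1/2}$. Hence $N_l(B_*)\lesssim1$, and $N_l(B-B_*)\lesssim R2^{(l-J)s}$ on $\mathcal C_R$. The function $t\mapsto t^p$ is convex and locally Lipschitz on $[0,\infty)$, so summing over $l$ gives
$$
\Psi\ge\Psi(B_*)-CRn\ \text{ on }\mathcal C_R,\qquad\Psi\le\Psi(B_*)+Cn\ \text{ on }\mathcal C_1 .
$$
Since $\dim V\lesssim n$, there is a constant $A$ such that
$$
\Pi(\mathcal C_1)/\Pi(\mathcal C_R)\ge R^{-\dim V}e^{-C(R+1)n}\ge e^{-ARn}.
$$

Apply Theorem 2.3 to the prior conditioned on $\mathcal C_R$, with $\Theta_T=\mathcal C_R$, $\mathcal{SB}_T=\mathcal C_1$ and $\varepsilon_T=\xi_T=\sqrt R\,\tau$. The requirement of Remark 4.1 holds when $R\ge\Gamma(1+C_0)^2$. The resulting constant $M$ does not depend on $R$, so we may fix $R$ large enough that also $M\sqrt R+C_0\le R/3$. Writing $a_T=\Pi(\mathcal C_{R/3}|X^T)$ and $b_T=\Pi(\mathcal C_R|X^T)$, we conclude that $a_T/b_T\to1$ in $P_{B_0}$-probability.

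Finally, $\ell_T$ is concave and $\Psi$ is convex, so the posterior is log-concave on $V$. The Lovász–Simonovits inequality, with the origin at $B_*$, gives $1-b_T\le(1-a_T)^2$. Equivalently, $a_T\ge2-b_T/a_T$, and hence $a_T\to1$ in probability. Since $\|h_B\|_2\le(R/3+C_0)\tau$ on $\mathcal C_{R/3}$, this proves (5). ∎

## References

[1] Agapiou, S., Dashti, M. and Helin, T. (2021). Rates of contraction of posterior distributions based on $p$-exponential priors. *Bernoulli* **27** 1616–1642.

[2] Altmeyer, R. and Gaudlitz, S. (2025). Nonparametric Bayesian inference for stochastic reaction-diffusion equations. arXiv:2507.06857.

[3] Aronson, D. G. (1968). Non-negative solutions of linear parabolic equations. *Ann. Scuola Norm. Sup. Pisa* **22** 607–694.

[4] Baraud, Y. (2021). Tests and estimation strategies associated to some loss functions. *Probab. Theory Related Fields* **180** 799–846.

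[5] Birgé, L. (1983). Robust testing for independent non identically distributed variables and Markov chains. In *Specifying Statistical Models*, Lecture Notes in Statistics **16** 134–162. Springer.

[6] Ghosal, S., Ghosh, J. K. and van der Vaart, A. W. (2000). Convergence rates of posterior distributions. *Ann. Statist.* **28** 500–531.

[7] Ghosal, S. and van der Vaart, A. W. (2007). Convergence rates of posterior distributions for noniid observations. *Ann. Statist.* **35** 192–223.

[8] Giné, E. and Nickl, R. (2011). Rates of contraction for posterior distributions in $L^r$-metrics, $1\le r\le\infty$. *Ann. Statist.* **39** 2883–2911.

[9] Giné, E. and Nickl, R. (2016). *Mathematical Foundations of Infinite-Dimensional Statistical Models.* Cambridge Univ. Press.

[10] Giordano, M. and Ray, K. (2022). Nonparametric Bayesian inference for reversible multi-dimensional diffusions. *Ann. Statist.* **50** 2872–2898. Theorem numbers refer to arXiv:2012.12083.

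[11] Fradelizi, M. (2008). Concentration inequalities for $s$-concave measures of dilations of Borel sets and applications. arXiv:0807.0080.

[12] Hoeffding, W. (1963). Probability inequalities for sums of bounded random variables. *J. Amer. Statist. Assoc.* **58** 13–30.

[13] Hoffmann, M. and Ray, K. (2022). Nonparametric Bayesian estimation in a multidimensional diffusion model with high frequency data. arXiv:2211.12267.

[14] Lovász, L. and Simonovits, M. (1993). Random walks in a convex body and an improved volume algorithm. *Random Structures Algorithms* **4** 359–412.

[15] van der Meulen, F. H., van der Vaart, A. W. and van Zanten, J. H. (2006). Convergence rates of posterior distributions for Brownian semimartingale models. *Bernoulli* **12** 863–888.

[16] Monard, F., Nickl, R. and Paternain, G. P. (2021). Consistent inversion of noisy non-Abelian X-ray transforms. *Comm. Pure Appl. Math.* **74** 1045–1099.

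[17] Nickl, R. and Ray, K. (2020). Nonparametric statistical inference for drift vector fields of multi-dimensional diffusions. *Ann. Statist.* **48** 1383–1408.

[18] Šidák, Z. (1967). Rectangular confidence regions for the means of multivariate normal distributions. *J. Amer. Statist. Assoc.* **62** 626–633.

[19] Xing, Y. (2008). Convergence rates of posterior distributions for observations without the iid structure. arXiv:0811.4677.
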